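\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\REV}{\mathrm{REV}}

\title{Selling Heterogeneous Objects by Quantity:\\ A Direct Proof of Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of the main theorem of \citet{Chen}. For a buyer with additive and exchangeable values, the theorem gives conditions under which a menu with one price per quantity is optimal among all incentive-compatible and individually rational mechanisms. The original proof first reduces the problem to menus of lotteries over the buyer's favorite objects. I avoid this reduction by allowing the lotteries to have negative weights. Every allocation is such a signed lottery, so the revenue decomposition applies to an arbitrary mechanism as it stands. Adding two incentive constraints then shows that negative weights cannot help the seller. The analysis uses only Riemann sums and Tonelli's theorem. It needs neither compact support nor continuous, state-independent inverse-hazard ratios.
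\end{abstract}

\section{Introduction}

One seller owns $K$ distinct objects and faces one buyer, who alone knows what they are worth to him. For $K=1$ a posted price is optimal \citep{Myerson,RZ}. For larger $K$ the optimum can involve a continuum of lotteries \citep{DDT}, and a proof that a simple menu is optimal has to rule all of them out. \citet[Theorem~1]{Chen} does this for quantity-based menus, in which the price depends only on how many objects the buyer takes. With exchangeable values, such a menu is optimal if the chosen quantity maximizes a virtual surplus and no rent is left on certain lower boundaries of the support. If some boundary rent is left, it bounds the loss of revenue.

Chen's proof has three stages. The first replaces a general mechanism by a symmetric one, shows that the latter preserves ranks, and restricts it to sorted types. The second turns the result into a menu of lotteries over top-ranked objects, using extreme points and the taxation principle. The third extends the buyer's utility to a convex Lipschitz function, differentiates it by Rademacher's theorem, and integrates by parts.

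This note proves the full theorem (Theorem~\ref{main}) without the first two stages, and carries out the third with a four-line lemma in one variable. The reduction serves to make each allocation a lottery over quantities. But the revenue decomposition is linear in the weights of that lottery and holds whatever their signs. Signs matter only at the last step, when an average of virtual surpluses is bounded by their maximum, and there it is enough that the weights be nonnegative in expectation. The following example shows why they are.

\begin{example}[A negative weight]
Let $K=2$ and suppose only object $1$ is for sale, at a posted price. Take $h>l$. If type $(h,l)$ buys, he gets his best object, which is the lottery with weights $(0,1,0)$ on quantities $0,1,2$. If type $(l,h)$ buys, he gets both objects minus his best one, which is the signed lottery $(1,-1,1)$. Whenever the second type buys, so does the first, and the two types are equally likely. The weight $-1$ is therefore always cancelled by a weight $+1$.
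\end{example}

\noindent\textbf{Related literature.} The theorem, the gap coordinates, the virtual surpluses, and the idea of averaging one rent identity per gap are due to \citet{Chen}, whose proof is the only one I know. Lemma~\ref{rent} is the classical computation of \citet{Myerson}. Multidimensional virtual values are obtained by integrating along paths in \citet{Armstrong} and \citet{HH}, and from flows of incentive constraints in \citet{CDW}.

The deviation in Lemma~\ref{swap}, which exchanges two values, is the one that \citet{DW} and \citet{BM} use to show that symmetric mechanisms preserve ranks. The expected signed lottery below is the lottery that their symmetrization would produce. My contribution is to decompose revenue first, for the given mechanism. After that, only the sign of this expectation is needed, and no second mechanism has to be constructed or checked. I do not reprove the general equivalence of \citet{BM}. For i.i.d.\ uniform values, \citet{BC} prove that a quantity-based menu is optimal by a different, geometric argument.

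\medskip
\noindent\textbf{Paper organization.} Sections~\ref{prim} and~\ref{assum} give the model and assumptions. Sections~\ref{mech} and~\ref{opt} contain the entire proof of the main theorem. Section~\ref{bundle} derives Chen's results for nonadditive values from Lemma~\ref{rent}. The Appendix proves the results that follow Theorem~\ref{main}.

\section{Primitives and definitions}\label{prim}

\subsection{Additive values, gaps, and rankings}

The buyer's type $\theta\in\mathbb R_+^K$ lists his values for the objects. Values are additive and payoffs are quasilinear. The distribution $F$ of $\theta$ has a density, a finite mean, and support $\Theta$.

Sort the values as $\theta_{(1)}\geq\dots\geq\theta_{(K)}$ and put $\theta_{(K+1)}:=0$. The \emph{gaps} are $\delta_j:=\theta_{(j)}-\theta_{(j+1)}$ for $j=1,\dots,K$. For each ordering of the values, $\delta$ is an invertible linear function of $\theta$. Hence $\delta$ has a density $\gamma$, which I take to vanish outside the support $\Omega$ of $\delta$. Write $Z_j$ for the gaps other than $\delta_j$.

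A \emph{ranking} is a permutation $\rho$ of $\{1,\dots,K\}$. Let $\theta(\delta,\rho)$ be the value vector in which object $\rho(r)$ is worth $\delta_r+\dots+\delta_K$.

\subsection{Quantity values and virtual surpluses}

For $n=0,\dots,K$, the buyer's best $n$ objects are worth
$$V_n(\delta):=\sum_{j=1}^K\min\{n,j\}\,\delta_j.$$
The inverse-hazard ratio of gap $j$, given the other gaps, is
$$R_j(\delta):=\frac1{\gamma(\delta)}\int_{\delta_j}^\infty\gamma(s,Z_j)\,ds.$$
It is defined almost surely, and any finite Borel version may be used. For weights $a\in\Delta_K:=\{a\in\mathbb R_+^K:\sum_ja_j=1\}$, the virtual surplus of quantity $n$ and its expected maximum are
\begin{equation}\label{psi}
\Psi_n^a:=V_n-\sum_{j:a_j>0}a_j\min\{n,j\}R_j,\qquad B(a):=\E\Big[\max_{0\leq n\leq K}\Psi_n^a\Big].
\end{equation}

\section{Assumptions}\label{assum}

\begin{assumption}[Exchangeability]\label{ex}
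Permuting the objects leaves $F$ unchanged.
\end{assumption}

Draw $\delta$ from $\gamma$ and, independently, draw $\rho$ uniformly. Then $\theta(\delta,\rho)$ is a random shuffle of a draw from $F$, so by Assumption~\ref{ex} it has distribution $F$. From now on the type is generated in this way. For each $\rho$, the set of $\delta$ with $\theta(\delta,\rho)\in\Theta$ is closed and has probability one, so it contains $\Omega$. Thus every pair $(\delta,\rho)$ with $\delta\in\Omega$ describes a type.

\begin{assumption}[Interval sections]\label{sec}
For each $j$ and almost every $Z_j$, the set $\{z:(z,Z_j)\in\Omega\}$ is an interval on which $\gamma(\cdot,Z_j)$ is positive almost everywhere.
\end{assumption}

Let $\underline\delta_j(Z_j)$ be the least point of this interval.\footnote{Since $\Omega$ is closed, $\underline\delta_j$ is lower semicontinuous, hence Borel. Mechanisms and selections from menus are Borel throughout.}

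\section{Mechanisms and signed quantity lotteries}\label{mech}

\noindent\textbf{Direct mechanisms.} A mechanism is a map $(q,p):\Theta\to[0,1]^K\times\mathbb R_+$ giving allocation probabilities and a payment. The buyer's rent is $U(\theta):=\langle q(\theta),\theta\rangle-p(\theta)$. Incentive compatibility (IC) requires
$$U(\theta')\geq U(\theta)+\langle q(\theta),\theta'-\theta\rangle\qquad\text{for all }\theta,\theta'\in\Theta,$$
and individual rationality (IR) requires $U\geq0$. Revenue is $\REV(q,p):=\E[p]$, and $\REV^*_{\mathcal Q}$ is its supremum over IC and IR mechanisms. I regard $q$, $p$, and $U$ as functions of $(\delta,\rho)$.

\medskip
\noindent\textbf{Menus.} A \emph{top-rank menu} lists lotteries over quantities at nonnegative prices. The buyer selects a best item and fills the realized quantity with his best objects. The resulting direct mechanism is IC, because a false report yields an item of the same menu, possibly filled with worse objects. So $\REV^*_{\mathrm{menu}}$, the supremum of revenue over IR top-rank menus, is at most $\REV^*_{\mathcal Q}$.

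A \emph{quantity-based menu} $M$ is the special case that offers each quantity $n$ in a set $\mathcal N\ni0$ at a price $p_n\geq0$, with $p_0=0$. It leaves the rent $U^M(\delta):=\max_{n\in\mathcal N}\{V_n(\delta)-p_n\}\geq0$.

\medskip
\noindent\textbf{Signed lotteries.} Take any mechanism. Let $x_r(\delta,\rho):=q_{\rho(r)}(\delta,\rho)$ be the probability of receiving the object ranked $r$. Put $x_0:=1$, $x_{K+1}:=0$, and
$$\chi_n:=x_n-x_{n+1},\qquad n=0,\dots,K.$$
These weights lie in $[-1,1]$ and sum to one. We have $x_r=\sum_{n\geq r}\chi_n$, and at gaps $y$ the object ranked $r$ is worth $V_r(y)-V_{r-1}(y)$. So every type with ranking $\rho$ values the allocation $q(\delta,\rho)$ as if it were the lottery $\chi(\delta,\rho)$:
\begin{equation}\label{value}
\langle q(\delta,\rho),\theta(y,\rho)\rangle=\sum_{n=0}^K\chi_n(\delta,\rho)V_n(y)\qquad\text{for all }y\in\Omega.
\end{equation}

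\begin{lemma}[Negative weights cancel]\label{swap}
Under Assumption~\ref{ex}, every IC mechanism satisfies $\E[\chi_n\mid\delta]\geq0$ almost surely, for $n=0,\dots,K$.
\end{lemma}

\begin{proof}
The weights $\chi_0=1-x_1$ and $\chi_K=x_K$ are nonnegative. For $0<n<K$, let $\rho'$ be $\rho$ with ranks $n$ and $n+1$ exchanged. The types $\theta=\theta(\delta,\rho)$ and $\theta'=\theta(\delta,\rho')$ differ by $\delta_n$ on object $\rho(n)$, by $-\delta_n$ on object $\rho(n+1)$, and nowhere else. Adding their IC constraints against each other gives
$$0\leq\langle q(\theta)-q(\theta'),\theta-\theta'\rangle=\delta_n\big[\chi_n(\delta,\rho)+\chi_n(\delta,\rho')\big].$$
Almost surely $\delta_n>0$. Given $\delta$, both $\rho$ and $\rho'$ are uniform, so the bracket has conditional mean $2\,\E[\chi_n\mid\delta]$.
\end{proof}

\section{Revenue decomposition and exact optimality}\label{opt}

\begin{lemma}[Rent along a line]\label{rent}
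Let $z$ take values in a closed interval $I$ with least point $\ell$, and let its density $g$ be positive almost everywhere on $I$. Put $R(s):=\Pr(z>s)/g(s)$. If $u:I\to\mathbb R$ and $Q:I\to\mathbb R_+$ satisfy $u(t)\geq u(s)+(t-s)Q(s)$ for all $s,t\in I$, then
$$\E[u(z)]=u(\ell)+\E[Q(z)R(z)].$$
\end{lemma}

\begin{proof}
For $s<t$ we have $(t-s)Q(s)\leq u(t)-u(s)\leq(t-s)Q(t)$. So $Q$ is nondecreasing, and $u(z)-u(\ell)$ lies between its lower and upper Riemann sums on every partition of $[\ell,z]$. Hence $u(z)-u(\ell)=\int_\ell^zQ(s)\,ds$. By Tonelli's theorem, this has expectation $\int_IQ(s)\Pr(z>s)\,ds=\E[Q(z)R(z)]$.
\end{proof}

Define the \emph{boundary rent} of a mechanism by
\begin{equation}\label{boundary}
\mathcal B^a(U):=\sum_{j:a_j>0}a_j\,\E\big[U\big(\underline\delta_j(Z_j),Z_j,\rho\big)\big].
\end{equation}
It is nonnegative under IR.

\begin{proposition}[Revenue decomposition for an arbitrary mechanism]\label{decomp}
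Under Assumptions~\ref{ex} and~\ref{sec}, every IC and IR mechanism and every $a\in\Delta_K$ satisfy
$$\REV(q,p)=\E\Big[\sum_{n=0}^K\chi_n\Psi_n^a\Big]-\mathcal B^a(U).$$
\end{proposition}

\begin{proof}
Fix $j$ and condition on $(Z_j,\rho)$. Since $\rho$ is independent of $\delta$, the conditional inverse-hazard ratio of $\delta_j$ is $R_j$. By \eqref{value}, IC between types that differ only in $\delta_j$ is the hypothesis of Lemma~\ref{rent}, with $u=U$ and
$$Q=\sum_n\min\{n,j\}\chi_n=x_1+\dots+x_j\geq0.$$
Applying the lemma and averaging over $(Z_j,\rho)$ gives
\begin{equation}\label{rentj}
\E[U]=\E\big[U\big(\underline\delta_j(Z_j),Z_j,\rho\big)\big]+\E\Big[\sum_n\chi_n\min\{n,j\}R_j\Big].
\end{equation}
All terms are integrable: $0\leq U\leq V_K$, and the lemma with $u(s)=s$ and $Q=1$ gives $\E[R_j]\leq\E[\delta_j]<\infty$. By \eqref{value} again, $\E[p]=\E[\sum_n\chi_nV_n]-\E[U]$. Substitute for $\E[U]$ the average of \eqref{rentj} over $j$ with weights $a_j$.
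\end{proof}

The theorem concerns a weight vector $a$ and a quantity-based menu $M$ related by the following conditions.

\begin{condition}[Implementation]\label{impl}
Almost surely, every maximizer of $V_n(\delta)-p_n$ over $\mathcal N$ maximizes $\Psi_n^a(\delta)$ over $\{0,\dots,K\}$.
\end{condition}

\begin{condition}[No boundary rent]\label{zero}
$\mathcal B^a(U^M)=0$.
\end{condition}

\begin{theorem}[Revenue gap and exact optimality]\label{main}
Let Assumptions~\ref{ex} and~\ref{sec} hold, and let $a$ and $M$ satisfy Condition~\ref{impl}. Then
$$0\leq\REV^*_{\mathcal Q}-\REV(M)\leq\mathcal B^a(U^M).$$
If they also satisfy Condition~\ref{zero}, then no IC and IR mechanism earns more than $M$,
$$\REV^*_{\mathcal Q}=\REV^*_{\mathrm{menu}}=\REV(M)=B(a),$$
and $a$ minimizes $B$ over $\Delta_K$.
\end{theorem}

\begin{proof}
Take any IC and IR mechanism and any $\tilde a\in\Delta_K$. The virtual surpluses depend only on $\delta$, and by Lemma~\ref{swap} the numbers $\E[\chi_n\mid\delta]$ form a probability vector. Proposition~\ref{decomp} therefore gives
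$$\REV(q,p)\leq\E\Big[\sum_n\E[\chi_n\mid\delta]\,\Psi_n^{\tilde a}\Big]\leq B(\tilde a).$$
Under $M$, whenever the values are distinct, $\chi$ is the point mass at the chosen quantity. By Condition~\ref{impl}, $\sum_n\chi_n\Psi_n^a=\max_n\Psi_n^a$ almost surely. Applying Proposition~\ref{decomp} to $M$ gives the equality in
$$B(a)-\mathcal B^a(U^M)=\REV(M)\leq\REV^*_{\mathrm{menu}}\leq\REV^*_{\mathcal Q}\leq\inf_{\tilde a\in\Delta_K}B(\tilde a)\leq B(a).$$
The two ends differ by $\mathcal B^a(U^M)$, which proves the first claim. Under Condition~\ref{zero} they coincide, which proves the rest.
\end{proof}

\begin{remark}[Chen's hypotheses imply these]\label{compare}
Assumption~\ref{ex} and Condition~\ref{zero} are the same as in \citet{Chen}. Chen's Assumption~2 asks for interval sections with a well-defined ratio $R_j$ in their interior, which gives Assumption~\ref{sec}. Chen further assumes that $\Theta$ is compact and that $R_j$ is a continuous function of $\delta_j$ alone.

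Chen's Condition~1 fixes a maximizer $n^a(\delta)$ of $\Psi_n^a(\delta)$ and lets $\mathcal N$ consist of $0$ and the values that $n^a$ takes with positive probability. It then requires
$$p_n-p_m\leq\inf\{V_n(\delta)-V_m(\delta):n^a(\delta)=n\}\qquad\text{for all }n,m\in\mathcal N.$$
This makes $n^a(\delta)$ a best choice whenever it is offered, which is almost surely. The best choice is almost surely unique, because $\delta$ has a density and $V_n-V_m$ is a nonzero linear function for $n\neq m$. So Condition~\ref{impl} holds, and Theorem~\ref{main} contains Chen's Theorem~1.
\end{remark}

\noindent\textbf{Critical prices.} Chen's closed-form menu (Proposition~3 there) is a special case. Suppose each $R_j$ depends only on $\delta_j$, and let $c\in\mathbb R_+^K$ satisfy
\begin{equation}\label{crit}
c_j=a_jR_j(c_j)\ \text{ if }a_j>0,\qquad c_j=0\ \text{ otherwise}.
\end{equation}
Let $\mathscr C_n$ be the set of $\delta\in\Omega$ at which $n$ maximizes $V_m(\delta)-V_m(c)$ over $m=0,\dots,K$. Let $\mathcal N(c)$ be the set of $n$ for which $\mathscr C_n$ has positive probability.

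\begin{corollary}[Closed-form prices]\label{closed}
Let Assumptions~\ref{ex} and~\ref{sec} hold. Suppose that, for each $n\in\mathcal N(c)$,

\textup{(i)} $\Psi_n^a=\max_m\Psi_m^a$ almost surely on $\mathscr C_n$;

\textup{(ii)} $V_n(\underline\delta_j(Z_j),Z_j)\leq V_n(c)$ for each $j$ with $a_j>0$ and almost every $Z_j$.

\noindent Then offering each $n\in\mathcal N(c)\cup\{0\}$ at price $V_n(c)$ is optimal, and $a$ minimizes $B$.
\end{corollary}

\subsection{Extensions}

Theorem~\ref{main} already allows state-dependent ratios and unbounded supports, which \citet[Proposition~5 and Lemma~3]{Chen} treats separately. The proof also shows where symmetry enters.

\begin{remark}[Nonuniform rankings]
Proposition~\ref{decomp} uses only that $\rho$ is independent of $\delta$. Uniformity of $\rho$ is needed only in Lemma~\ref{swap}. If $a_K=1$, the increments $\Psi_r^a-\Psi_{r-1}^a=\theta_{(r)}-R_K$ are nonincreasing in $r$. Then
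$$\sum_n\chi_n\Psi_n^a=\sum_{r=1}^Kx_r(\Psi_r^a-\Psi_{r-1}^a)\leq\max_n\Psi_n^a$$
at every type, and Lemma~\ref{swap} can be skipped. In this case Assumption~\ref{sec} and Conditions~\ref{impl} and~\ref{zero} make $M$ optimal for every distribution of $\rho$ that is independent of $\delta$.
\end{remark}

\section{Bundle values}\label{bundle}

Chen's proofs for nonadditive values involve no reduction. I include these results for completeness; the only change is that Lemma~\ref{rent} replaces differentiation and integration by parts.

The type is now a vector $v=(v_S)$ of nonnegative values for the nonempty bundles, with compact support and $v_\varnothing:=0$. A mechanism assigns a lottery $\pi$ over bundles and a payment $p\geq0$. The rent is $U:=\sum_S\pi_Sv_S-p$, and IC and IR have their usual meaning. The matrix $(\min\{n,j\})_{n,j=1}^K$ is invertible, so a unique $\delta\in\mathbb R^K$ satisfies $V_n(\delta)=\max_{|S|=n}v_S$ for all $n$. The \emph{shortfalls} $\omega_S:=V_{|S|}(\delta)-v_S\geq0$ take the place of the ranking.

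Fix $a\in\Delta_K$. For each $j$ with $a_j>0$, assume that, given $(Z_j,\omega)$, the support of $\delta_j$ is a nondegenerate interval with measurable endpoints, on which $\delta_j$ has a positive density. Let $\underline\delta_j$ and $R_j$ be the lower endpoint and inverse-hazard ratio of this conditional law. Define $\Psi_n^a$, $B(a)$, and $\mathcal B^a$ by \eqref{psi} and \eqref{boundary}, with $\omega$ in place of $\rho$.

\begin{theorem}[Chen's Theorem 2]\label{bundlethm}
Every IC and IR mechanism satisfies, with $\chi_n:=\sum_{|S|=n}\pi_S$,
$$\E[p]=\E\Big[\sum_n\chi_n\Psi_n^a\Big]-\E\Big[\sum_S\pi_S\omega_S\Big]-\mathcal B^a(U)\leq B(a).$$
If prices $p_0=0$ and $p_1,\dots,p_K\geq0$ satisfy Conditions~\ref{impl} and~\ref{zero} with $\mathcal N=\{0,\dots,K\}$, then selling each bundle $S$ at $p_{|S|}$ earns $B(a)$ and is optimal.
\end{theorem}

\begin{corollary}[Chen's Proposition 11]\label{bundlecor}
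Suppose each $R_j$ with $a_j>0$ depends only on $\delta_j$. Let $c\in\mathbb R_+^K$ satisfy \eqref{crit}, and put $p_n:=V_n(c)$. Suppose that, almost surely, every maximizer of $V_n(\delta)-p_n$ also maximizes
$$H_n:=\sum_{j:a_j>0}a_j\min\{n,j\}\big[R_j(c_j)-R_j(\delta_j)\big],$$
and that $V_n(\underline\delta_j,Z_j)\leq p_n$ for all $n$ and all $j$ with $a_j>0$. Then these prices are optimal.
\end{corollary}

Chen assumes that $\delta$ and $\omega$ are independent and conditions on $Z_j$ alone. In that case, conditioning on $\omega$ as well changes neither $R_j$ nor $\underline\delta_j$, so the corollary applies.

\section{Concluding remark}

In the additive model, the revenue bound rests on two kinds of incentive constraints. Those between types that differ in one gap determine the rent. Those between types that differ by exchanging two adjacent ranks cancel the negative weights. Both can be applied directly to the mechanism at hand.

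\appendix
\section*{Appendix}
\section{Proofs for critical prices and bundle values}

\begin{proof}[Proof of Corollary~\ref{closed}]
As in Remark~\ref{compare}, the maximizer of $V_m(\delta)-V_m(c)$ is almost surely unique. It almost surely lies in $\mathcal N(c)$, and is then the buyer's choice from the menu. So (i) gives Condition~\ref{impl}. By (ii), the rent vanishes at the lower endpoints in \eqref{boundary}, which gives Condition~\ref{zero}. Apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundlethm}]
Fix $j$ with $a_j>0$ and condition on $(Z_j,\omega)$. The set of $\delta_j$ for which $v_S=V_{|S|}(\delta)-\omega_S$ defines a type is closed and has conditional probability one, so it contains the conditional support. Along this interval $v_S$ has slope $\min\{|S|,j\}$. IC thus gives the hypothesis of Lemma~\ref{rent} with $u=U$ and $Q=\sum_n\min\{n,j\}\chi_n\geq0$. So \eqref{rentj} holds with $\omega$ in place of $\rho$. All terms are integrable, because the support is compact and $\E[R_j]=\E[\delta_j-\underline\delta_j]$.

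Average these identities with weights $a_j$ and substitute into
$$\E[p]=\E\Big[\sum_n\chi_nV_n\Big]-\E\Big[\sum_S\pi_S\omega_S\Big]-\E[U].$$
This gives the decomposition. The bound follows because $\chi$ is a probability vector and both subtracted terms are nonnegative. Under the menu, the buyer takes a best bundle of his chosen size, so the shortfall term vanishes. Conditions~\ref{impl} and~\ref{zero} then give revenue $B(a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bundlecor}]
By \eqref{crit}, $\Psi_n^a=(V_n-p_n)+H_n$. A quantity that maximizes both summands maximizes $\Psi_n^a$, which gives Condition~\ref{impl}. The endpoint inequalities give Condition~\ref{zero}. Apply Theorem~\ref{bundlethm}.
\end{proof}

\end{document}
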